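\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,total={6in,9in}]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\de}{\partial}
\newcommand{\dz}[1]{\partial_{z_{#1}}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\Sfr}{S^{\text{(fr)}}}

\title{\bf A First-Class Worldline Model for\\ Covariant Fracton Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct one worldline model whose BRST quantization yields every rank-two
covariant fracton theory with propagating modes, in any dimension $D\geq3$.
This includes the two cases missed by earlier worldline models: the
Maxwell-like theory, and the traceless limit together with its Weyl ghost. The
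constraints form a Lie algebra, so the classical action is gauge invariant and
the BRST charge is nilpotent on the whole Hilbert space. The Hamiltonian
constraint contains a nilpotent mass term, and we prove that, outside two
special theories, $p^2$ alone cannot be a constraint.

Other sectors of the same model give fracton theories of arbitrary rank: the
Maxwell-like ones in any dimension and the Weyl-invariant ones in four
dimensions. Finally, we impose the Siegel gauge, which is compatible with the
trace condition, and compute the propagator and the path integral on the circle.
\end{abstract}

\tableofcontents

\section{Introduction}

The purpose of this paper is to obtain the Batalin-Vilkovisky (BV) formulation
of covariant fracton theories from a single worldline action with an unbroken
gauge symmetry.

These theories \cite{BM} describe a symmetric tensor $h_{\mu\nu}$ in
$D$-dimensional Minkowski space, with gauge transformation
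$\delta h_{\mu\nu}=\de_\mu\de_\nu\Lambda$ and action
\begin{equation}\label{action}
\Sfr=\int\diff^Dx\,(\alpha\,f^{\mu\nu\varrho}f_{\mu\nu\varrho}+\beta\,f^\mu f_\mu),
\qquad
f_{\mu\nu\varrho}=\de_\mu h_{\nu\varrho}-\de_\nu h_{\mu\varrho},
\quad f_\mu=f_{\mu\nu}{}^\nu .
\end{equation}
We assume $D\geq3$. Three members of the family stand out. The case $\beta=0$ is
the Maxwell-like theory of fractons \cite{Maxwell,Casimir}. The case
$2\alpha+\beta=0$ is linearized gravity. The case $2\alpha+(D-1)\beta=0$, called
the traceless limit, has an additional Weyl symmetry.

Worldline formulations of \eqref{action} were first given by Fecit and Rovere
\cite{FR}, and theirs are the only ones we know of. Their tensor model describes
$2\alpha=\beta$, and their vector model describes $2\alpha+3\beta=0$ for
$D\neq4$. A deformation of the vector model reaches the other couplings, apart
from $\beta=0$ and the traceless limit. The deformed classical action, however,
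is not gauge invariant, and its BRST charge is nilpotent only on a subspace. The
vector models have no Hamiltonian constraint, and all three models need a trace
condition which appears to conflict with the Siegel gauge. The traceless limit,
the status of the trace condition and the path integral were left open in
\cite{FR}.

We first show that the missing Hamiltonian reflects an obstruction: for generic
couplings, no worldline formulation can have $p^2$ as a constraint. It can be
avoided by using $H=p^2+M^2$, with $M^2$ a non-zero nilpotent operator. We
realize this by adding four scalar oscillators to the bosonic spinning particle.
The model has a real parameter $k$, and two number constraints select a sector
labelled by integers $(r,t)$. The main result is
\begin{equation}\label{main}
\text{Sector }(2,1),\quad k=\frac{2\beta}{2\alpha+\beta}
\quad\rightarrow\quad
\text{any }\alpha,\beta\text{ with }\alpha\neq0,\ \ 2\alpha+\beta\neq0 .
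\end{equation}
For $\beta=0$ no trace condition is needed. For generic $\beta$ the trace
condition only discards a decoupled free scalar. In the traceless limit one also
divides by null states, and the Weyl ghost then appears in the same string field
as the fracton ghost. Linearized gravity is the sector $(2,0)$. The one point we
do not cover is $\alpha=0$, where nothing propagates.\footnote{This point is
formally included in the deformed model of \cite{FR}, with the scalar ghost
only. Its gauge symmetry is much larger, see Section~\ref{spacetime}.}

The same model describes rank-$r$ fields with
$\delta h_{\mu_1\dots\mu_r}=\de_{\mu_1}\cdots\de_{\mu_r}\Lambda$:
\begin{align}
\text{Sector }(r,r-1),\quad k=0
&\quad\rightarrow\quad\text{Maxwell-like theory, any }D,\\
\text{Sector }(r,r-1),\quad k=-1
&\quad\rightarrow\quad\text{Weyl-invariant theory, }D=4 .
\end{align}

Several ingredients are borrowed. The constraint algebra and the form of the
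BRST charge are those of the bosonic spinning particle and of higher-spin
triplets \cite{Bengtsson,BCW,Bonezzi}. Nilpotent mass operators made of scalar
oscillators appear in Metsaev's ordinary-derivative Lagrangians for conformal
fields \cite{Met1,Met2}. In particular, \cite{Met2} gives a spacetime
Stueckelberg formulation of the four-dimensional Weyl-invariant theories, in
terms of double-traceless fields and non-polynomial operators. An auxiliary
vector coupled to $f_\mu$ was used in \cite{ACHM}. Producing higher-derivative
complexes from finite-dimensional representations of a nilpotent Lie algebra is
the idea behind Bernstein-Gelfand-Gelfand sequences \cite{BGG}. What is new here
is the worldline model, the identification of its sectors, and the obstruction
that motivates it.

Section~\ref{spacetime} recalls the spacetime theory and proves the obstruction.
Section~\ref{worldline} defines the model and derives the three statements
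above. Section~\ref{gaugefixing} treats the Siegel gauge and the path integral,
and Section~\ref{conclusions} lists what remains open. Appendix~\ref{app}
explains how algebraic fields are eliminated.

\section{BV formulation and the Hamiltonian constraint}\label{spacetime}

We use the mostly plus metric and write $h=h_\mu{}^\mu$ and
$\de\!\cdot\!h_\mu=\de^\nu h_{\mu\nu}$. The variation of \eqref{action} is
\begin{align}\label{eom}
E_{\mu\nu}={}&-4\alpha\,\de^2h_{\mu\nu}
+(2\alpha-\beta)(\de_\mu\de\!\cdot\!h_\nu+\de_\nu\de\!\cdot\!h_\mu)\nonumber\\
&+2\beta\,\de_\mu\de_\nu h
-2\beta\,\eta_{\mu\nu}(\de^2h-\de^\varrho\de\!\cdot\!h_\varrho),
\end{align}
and for generic couplings the BV-BRST transformations are \cite{FR}
\begin{equation}\label{BV}
s\,\lambda=0,\qquad s\,h_{\mu\nu}=\de_\mu\de_\nu\lambda,\qquad
s\,h^*_{\mu\nu}=E_{\mu\nu},\qquad s\,\lambda^*=\de_\mu\de_\nu h^{*\mu\nu}.
\end{equation}
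For $p^2\neq0$, let $\Pi_2$, $\Pi_1$ and $\Pi_0$ project respectively on
transverse traceless tensors, on $p_\mu v_\nu+p_\nu v_\mu$ with $p\cdot v=0$,
and on $\eta_{\mu\nu}-p_\mu p_\nu/p^2$. The operator in \eqref{eom} is
\begin{equation}\label{proj}
E=p^2\,\big[\,4\alpha\,\Pi_2+(2\alpha+\beta)\,\Pi_1
+2\,(2\alpha+(D-1)\beta)\,\Pi_0\,\big].
\end{equation}
The gauge symmetry is enlarged when one of the three coefficients vanishes. If
the second vanishes, $\lambda$ is replaced by a vector ghost. If the third
vanishes, there is a Weyl ghost $\varsigma$, and the BV action is
\begin{equation}\label{BVWeyl}
\Gamma_{\textsc{bv}}=\Sfr+\int\diff^Dx\,h^{*\mu\nu}
(\de_\mu\de_\nu\lambda+2\,\eta_{\mu\nu}\,\varsigma).
\end{equation}
If $\alpha=0$, every variation with $\delta f_\mu=0$ is a symmetry, and the field
equations reduce to $\de_\mu f_\nu+\de_\nu f_\mu=0$. Thus $f_\mu$ is a Killing
vector and there are no propagating modes. From now on $\alpha\neq0$.

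Let us ask whether $p^2$ can be a worldline constraint. In a worldline
formulation, the cohomology of the BRST charge $\Q$ at ghost number zero is the
space of solutions modulo gauge transformations, and this identification
commutes with $\de_\mu$. If $p^2=[\Q,b]$ for some operator $b$, where brackets
are graded commutators, then $\de^2$ acts as zero on the cohomology. Hence
$\de^2h_{\mu\nu}$ must be pure gauge for every solution $h_{\mu\nu}$.

Take coordinates with $\diff s^2=2\,\diff x^+\diff x^-+\diff y^2+\dots$, and let
the only independent non-zero components of $h_{\mu\nu}$ be
\begin{equation}\label{wave}
h_{-y}=(6\alpha+\beta)\,g(x^+),\qquad h_{+y}=(2\alpha-\beta)\,x^-g'(x^+),
\end{equation}
with $g$ arbitrary. These are the growing vector modes found in \cite{ACHM}, in
light-cone form. The trace vanishes, the divergence has the single component
$\de\!\cdot\!h_y=8\alpha\,g'$, and $\de^2h_{\mu\nu}$ has the single component
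$\de^2h_{+y}=2(2\alpha-\beta)\,g''$. So \eqref{wave} solves $E_{\mu\nu}=0$, while
\begin{equation}
\de^2f_{+y+}=2\,(2\alpha-\beta)\,g'''.
\end{equation}
The component $f_{+y+}$ is invariant under both fracton and Weyl
transformations. We conclude that \emph{$p^2$ is not BRST exact in any worldline
formulation of \eqref{action}, unless $2\alpha=\beta$ or $2\alpha+\beta=0$}.
This explains why the tensor model of \cite{FR}, which has the constraint $p^2$,
gives precisely $2\alpha=\beta$.

\section{Worldline model with a nilpotent mass}\label{worldline}

\subsection{Action and BRST charge}

The phase space consists of $(x^\mu,p_\mu)$, a bosonic vector oscillator
$(a^\mu,\bar a^\mu)$, and four bosonic scalar oscillators $(z_i,\bar z_i)$ with
$i=0,+,-,2$. Bars denote complex conjugation. The Poisson brackets are
\begin{equation}
\{x^\mu,p_\nu\}=\delta^\mu_\nu,\qquad
\{\bar a^\mu,a^\nu\}=-i\,\eta^{\mu\nu},\qquad
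\{\bar z_i,z_j\}=-i\,\gamma_{ij},
\end{equation}
where the non-zero entries of $\gamma$ are
$\gamma_{00}=\gamma_{+-}=\gamma_{-+}=1$ and $\gamma_{22}=k$. For $k=0$ the pair
$(z_2,\bar z_2)$ is deleted from all formulas. Define
\begin{subequations}\label{constraints}
\begin{align}
L&=i\,a\cdot p+z_+\bar z_0+z_2\bar z_+,&
\bar L&=-i\,\bar a\cdot p+z_0\bar z_++z_+\bar z_2,\\
H&=p^2+(k-1)\,z_+\bar z_+,&
N&=\gamma^{ij}z_i\bar z_j,\\
J&=a\cdot\bar a+z_+\bar z_-+z_-\bar z_++\tfrac2k\,z_2\bar z_2 .
\end{align}
\end{subequations}
The variables $z_-$ and $\bar z_-$ do not occur in $L$, $\bar L$ and $H$, so
$z_+$ and $\bar z_+$ behave as constants in their mutual brackets. The function
$N$ counts the scalar oscillators, and $J$ assigns the levels $1,0,1,1,2$ to
$a,z_0,z_+,z_-,z_2$. The only non-zero brackets are therefore
\begin{equation}\label{algebra}
\{\bar L,L\}=-i\,H,\qquad\{J,L\}=-i\,L,\qquad\{J,\bar L\}=i\,\bar L .
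\end{equation}
This is a Lie algebra for every $k$. Since $J$ and $N$ never appear on the
right-hand side, they may be shifted by constants. The action
\begin{equation}\label{wlaction}
S=\int\diff\tau\,\big[p\cdot\dot x-i\,\bar a\cdot\dot a
-i\,\gamma^{ij}\bar z_i\dot z_j-eH-u\bar L-\bar uL-v(J-r)-v'(N-t)\big]
\end{equation}
is invariant under the transformations generated by
$\zeta H+\varepsilon\bar L+\bar\varepsilon L+\phi J+\phi'N$, accompanied by
\begin{equation}
\delta e=\dot\zeta+i\,(u\bar\varepsilon-\bar u\varepsilon),\qquad
\delta u=\dot\varepsilon-i\,v\varepsilon+i\,\phi u,\qquad
\delta v=\dot\phi,\qquad\delta v'=\dot\phi'.
\end{equation}

We quantize with normal ordering, on wave functions polynomial in $a^\mu$ and
$z_i$. Thus $p_\mu=-i\de_\mu$, $\bar a_\mu=\de/\de a^\mu$ and
$\bar z_i=\gamma_{ij}\dz j$. We split the constraints as
\begin{subequations}\label{ops}
\begin{align}
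L&=G+m,& G&=a\cdot\de,& m&=z_+\dz0+z_2\dz-,\\
\bar L&=\bar G+\bar m,&\bar G&=-\bar a\cdot\de,&\bar m&=z_0\dz-+k\,z_+\dz2,\\
H&=p^2+M^2,& p^2&=[\bar G,G],& M^2&=[\bar m,m]=(k-1)\,z_+\dz- .
\end{align}
\end{subequations}
Then $[\bar L,L]=H$, and $H$ commutes with $L$ and $\bar L$. Let $(\cdot,\cdot)$
be the Fock product integrated over spacetime. It is indefinite but
non-degenerate, and $\bar L$ is the adjoint of $L$.

As in \cite{FR}, we introduce odd variables $c$, $C$, $B$ of ghost number
$1,1,-1$, with left derivatives $b=\de_c$, $\bar B=\de_C$, $\bar C=\de_B$. The
BRST charge is
\begin{equation}\label{Q}
\Q=c\,H+\bar C\,L+C\,\bar L-C\,\bar C\,b .
\end{equation}
The only contributions to $\Q^2$ are $(\bar CL+C\bar L)^2=C\bar CH$ and
$[cH,-C\bar Cb]=-C\bar CH$. Hence $\Q^2=0$ on the whole Hilbert space. The
operators $\J=J+C\bar B+B\bar C$ and $\N=N$ commute with $\Q$, and the
\emph{sector $(r,t)$} is their joint eigenspace $\J=r$, $\N=t$. In this sector
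$(M^2)^{t+1}=0$.

We extend the Fock product to a pairing $\pair\cdot\cdot$ with $c^\dagger=c$,
$b^\dagger=b$, $C^\dagger=\bar C$ and $B^\dagger=\bar B$, so that $\Q$ is
self-adjoint. Its non-zero values on ghost monomials are
\begin{equation}
\pair1c=1,\qquad\pair{CB}{cCB}=\pair{cB}{C}=\pair{B}{cC}=-1 .
\end{equation}
A state of ghost number zero has the form $\Psi=\Phi+CB\,X+cB\,Y$, and one of
ghost number $-1$ has the form $B\,\Xi$. We find
\begin{align}
\Q\,(B\,\Xi)&=L\,\Xi+CB\,\bar L\,\Xi+cB\,H\,\Xi,\label{gauge}\\
\Q\,\Psi&=c\,(H\Phi-LY)+C\,(\bar L\Phi-LX-Y)+cCB\,(HX-\bar LY),\label{Qpsi}
\end{align}
and consequently
\begin{equation}\label{triplet}
\pair\Psi{\Q\Psi}=(\Phi,H\Phi)-(X,HX)-2\,(Y,\bar L\Phi-LX)+(Y,Y).
\end{equation}

The remaining states have ghost number $1$ and $2$. They are dual to those of
ghost number $0$ and $-1$, and $\Q$ acts between them as the adjoint of
\eqref{gauge}. Once the components are given the statistics dictated by their
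ghost number, the string field therefore contains the minimal BV spectrum of the
action \eqref{triplet} with gauge symmetry \eqref{gauge}, and $\Q$ gives its
BV-BRST transformations. A BV theory is unchanged, up to local redefinitions and
trivial pairs, when one eliminates auxiliary fields or removes Stueckelberg
fields together with their parameters \cite{BGST}. It is thus enough to identify
the action and its gauge symmetry by means of these two operations.

\subsection{Rank two}\label{ranktwo}

In the sector $(2,1)$ we write
\begin{subequations}
\begin{align}
\Phi&=\tfrac12\,h_{\mu\nu}a^\mu a^\nu z_0+A\cdot a\,z_++W\cdot a\,z_-+\chi\,z_2,\\
X&=\rho\,z_0,\qquad\Xi=\xi\cdot a\,z_0-\tfrac12\,\Lambda\,z_++\sigma\,z_- .
\end{align}
\end{subequations}
The gauge transformations \eqref{gauge} read
\begin{equation}\label{gauge2}
\begin{gathered}
\delta h_{\mu\nu}=\de_\mu\xi_\nu+\de_\nu\xi_\mu,\qquad
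\delta A_\mu=\xi_\mu-\tfrac12\,\de_\mu\Lambda,\\
\delta W_\mu=\de_\mu\sigma,\qquad\delta\chi=\sigma,\qquad
\delta\rho=\sigma-\de\cdot\xi .
\end{gathered}
\end{equation}
The field $Y$ is auxiliary in \eqref{triplet}, and its equation gives
\begin{equation}\label{Y}
Y=\bar L\Phi-LX=(W_\mu-\de\!\cdot\!h_\mu-\de_\mu\rho)\,a^\mu z_0
+(k\chi-\de\cdot A-\rho)\,z_+-\de\cdot W\,z_- .
\end{equation}

For $k\neq0$ the sector contains one scalar more than the fracton theory. To
separate it, define
\begin{equation}\label{T}
\T=\tfrac12\,\bar a^2-z_0\dz2+\bar C\bar B,\qquad
\T^\dagger=\tfrac12\,a^2-\tfrac1k\,z_2\dz0+BC .
\end{equation}
From $[\T,L]=-\bar L+(k+1)z_+\dz2$, $[\T,\bar L]=[\T,H]=0$ and $[\T,C]=\bar C$
we obtain
\begin{equation}\label{TQ}
[\T,\Q]=(k+1)\,\bar C\,z_+\dz2 .
\end{equation}
The right-hand side acts only on states containing both $B$ and $z_2$. These
have $\J\geq3$, so $\Q$ preserves $\ker\T$ in the sector $(2,1)$. At ghost
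number zero,
\begin{equation}
\T\,\Psi=(\tfrac12h+\rho-\chi)\,z_0 .
\end{equation}
The orthogonal complement of $\ker\T$ is spanned by $n$ and $c\,n$, with
arbitrary functions as coefficients, where
\begin{equation}\label{n}
n=k\,\T^\dagger z_0=k\,(\tfrac12a^2-CB)\,z_0-z_2,\qquad
\T\,n=\nu\,z_0,\qquad\nu=1+\tfrac{D-2}2\,k .
\end{equation}
By \eqref{Qpsi}, $\Q(\omega\,n)=-\de^2\omega\;c\,n$ for any function
$\omega(x)$. Hence, if $\nu\neq0$, the sector is the orthogonal direct sum of
$\ker\T$ and the BV complex of a free massless scalar.

We now restrict to $\ker\T$. By \eqref{gauge2}, $A_\mu$ and $\chi$ are
Stueckelberg fields for $\xi_\mu$ and $\sigma$, so we may set
\begin{equation}\label{slice}
A_\mu=0,\qquad\chi=0,\qquad\rho=-\tfrac12\,h .
\end{equation}
For $k=0$ there is neither $\chi$ nor a trace condition, and the same conditions
on $A_\mu$ and $\rho$ are reached because $\delta(\rho+\frac12h)=\sigma$. In both
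cases the residual transformations have $\sigma=0$ and
$\xi_\mu=\frac12\de_\mu\Lambda$, that is,
$\delta h_{\mu\nu}=\de_\mu\de_\nu\Lambda$.

Inserting \eqref{Y} and \eqref{slice} in \eqref{triplet} gives
\begin{align}\label{withW}
\pair\Psi{\Q\Psi}
&=\int\diff^Dx\,\big[\tfrac12(\de_\varrho h_{\mu\nu})^2+(k-1)\,W^2
-\tfrac14(\de_\mu h)^2\nonumber\\
&\hspace{22mm}-(W_\mu-\de\!\cdot\!h_\mu+\tfrac12\de_\mu h)^2
+h\,\de\cdot W\big]\nonumber\\
&=\int\diff^Dx\,\big[\tfrac14f^{\mu\nu\varrho}f_{\mu\nu\varrho}
-\tfrac12f^\mu f_\mu-2\,W^\mu f_\mu+(k-2)\,W^2\big].
\end{align}
Here we used $f_\mu=\de_\mu h-\de\!\cdot\!h_\mu$ and, up to a total derivative,
$f^{\mu\nu\varrho}f_{\mu\nu\varrho}
=2(\de_\varrho h_{\mu\nu})^2-2(\de\!\cdot\!h_\mu)^2$.
For $k\neq2$ the vector $W_\mu$ is auxiliary and equals
$f_\mu/(k-2)$,\footnote{For $k=2$ it is a Lagrange multiplier, and
\eqref{withW} is the constrained theory discussed in Section~3 of \cite{ACHM}.}
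so that
\begin{equation}
\pair\Psi{\Q\Psi}=\int\diff^Dx\,\Big[\frac14\,f^{\mu\nu\varrho}f_{\mu\nu\varrho}
+\frac{k}{2\,(2-k)}\,f^\mu f_\mu\Big].
\end{equation}
Comparing with \eqref{action}, we arrive at
\begin{equation}\label{result}
\Sfr=4\alpha\,\pair\Psi{\Q\Psi},\qquad k=\frac{2\beta}{2\alpha+\beta},\qquad
\nu=\frac{2\alpha+(D-1)\beta}{2\alpha+\beta}.
\end{equation}
Therefore \emph{the model reproduces the BV theory \eqref{BV} whenever the three
coefficients in \eqref{proj} are non-zero}. The Maxwell-like theory is $k=0$.
The theory of the tensor model of \cite{FR} is $k=1$, the only value at which
$M^2$ vanishes, in agreement with Section~\ref{spacetime}. The theory of their
vector model is $k=-1$, the only value at which \eqref{TQ} vanishes identically.

\subsection{Traceless limit and linearized gravity}\label{traceless}

By \eqref{result}, the traceless limit is $\nu=0$, that is, $k=-2/(D-2)$. The
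states $n$ and $c\,n$ now lie in $\ker\T$ and span its null subspace. This
subspace is preserved by $\Q$, so both $\Q$ and the pairing descend to the
quotient
\begin{equation}\label{quotient}
\ker\T\,/\,\{\text{null states}\},
\end{equation}
where the pairing is non-degenerate. For $\nu\neq0$ there are no null states, so
\eqref{quotient} is a single prescription for all $k\neq0$.

Adding $\omega\,n$ to $\Psi$ shifts $h_{\mu\nu}$ by $k\,\omega\,\eta_{\mu\nu}$
and $\chi$ by $-\omega$. Every class thus has a unique representative with
$\chi=0$, and we reach \eqref{slice} without using $\sigma$. The action is again
\eqref{withW}. A transformation with parameter $\sigma$ must be followed by the
shift $\omega=\sigma$ to restore $\chi=0$. The residual gauge symmetry is then
\begin{equation}\label{weyl}
\delta h_{\mu\nu}=\de_\mu\de_\nu\Lambda+k\,\sigma\,\eta_{\mu\nu},\qquad
\delta W_\mu=\de_\mu\sigma .
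\end{equation}
So $W_\mu$ is an auxiliary gauge field for the Weyl symmetry. As a check, its
value $f_\mu/(k-2)$ varies by $\frac{k(D-1)}{k-2}\,\de_\mu\sigma$, which agrees
with \eqref{weyl} exactly when $\nu=0$. We conclude that \emph{in the traceless
limit the model reproduces the BV action \eqref{BVWeyl} in every $D\geq3$}, with
$\varsigma$ the ghost of $k\sigma/2$.

In the sector $(2,0)$ the scalar oscillators are not excited, and the model is
the usual bosonic spinning particle \cite{BCW}. The fields are $h_{\mu\nu}$ and
$\rho$, the trace condition is $\rho=-\frac12h$, and $\xi_\mu$ is unrestricted.
The action is \eqref{withW} without $W_\mu$, which is the case
$2\alpha+\beta=0$. All theories \eqref{action} with $\alpha\neq0$ are now
accounted for, each with its full gauge symmetry.

\subsection{Maxwell-like theories of any rank}\label{maxwell}

Let $k=0$ and $0\leq t\leq r-1$. As shown in Appendix~\ref{app}, the components
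that survive the elimination of Stueckelberg and auxiliary fields are given by
the cohomology of $\Q_0=\Q|_{p=0}$. This operator acts as in \eqref{gauge} and
\eqref{Qpsi}, with $L$, $\bar L$, $H$ replaced by
\begin{equation}
m=z_+\dz0,\qquad\bar m=z_0\dz-,\qquad M^2=-z_+\dz- .
\end{equation}

Consider the monomials of degree $t$ in $\Xi$. Those containing $z_0$ are mapped
by $m$ bijectively, up to non-zero factors, to the monomials containing $z_+$.
Their images under $\bar m$ are at least quadratic in $z_0$. Those containing
$z_-$ but not $z_0$ are annihilated by $m$, and are mapped by $\bar m$
bijectively to the monomials linear in $z_0$. The remaining monomial $z_+^t$ is
$\Q_0$-closed. Thus $z_+^t$ is the only surviving parameter, and the others are
exactly used up in imposing
\begin{equation}\label{slice2}
\Phi\ \text{is independent of }z_+,\qquad X\ \text{has no term linear in }z_0 .
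\end{equation}
After substituting $Y=\bar m\Phi-mX$, the equation $\Q_0\Psi=0$ becomes
\begin{equation}
(z_0\dz0+2)\,\dz-\Phi=z_+\dz0^2X,\qquad
z_+(z_0\dz0-1)\,\dz-X=z_0^2\,\dz-^2\Phi .
\end{equation}
By \eqref{slice2}, the two sides of the first equation vanish separately. Hence
$\Phi\propto z_0^t$, and $X$ is independent of $z_0$. The second equation then
gives $X\propto z_+^t$. The surviving components are
\begin{equation}
\Phi=\frac{(-1)^t}{t!}\,\varphi\,z_0^t+\dots,\qquad
X=\rho\,z_+^t+\dots,\qquad\Xi=\Lambda\,z_+^t+\dots,
\end{equation}
where $\varphi$, $\rho$ and $\Lambda$ are polynomials in $a^\mu$ of degree $r$,
$r-t-2$ and $r-t-1$.

Preserving the first condition in \eqref{slice2} requires
\begin{equation}
\Xi\,|_{z_-=0}=\sum_{j=0}^t\frac{(-1)^j}{j!}\,z_0^j\,z_+^{t-j}\,G^j\Lambda,
\end{equation}
and \eqref{gauge} then gives
\begin{equation}\label{gauget}
\delta\varphi=G^{t+1}\Lambda,\qquad\delta\rho=\bar G\,\Lambda .
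\end{equation}
We claim that the reduced action is
\begin{align}\label{actiont}
(t+1)!\,\pair\Psi{\Q\Psi}={}&\big(\varphi,[(t+1)\,p^2-G\bar G]\,\varphi\big)
+2\,\big(\varphi,G^{t+2}\rho\big)\nonumber\\
&-\Big(\rho,\prod_{j=2}^{t+2}(G\bar G+j\,p^2)\,\rho\Big).
\end{align}
The right-hand side is invariant under \eqref{gauget}, because $[\bar G,G]=p^2$
implies
\begin{equation}
[(t+1)\,p^2-G\bar G]\,G^{t+1}=-G^{t+2}\bar G,\qquad
\bar G^{t+2}G^{t+1}=\prod_{j=2}^{t+2}(G\bar G+j\,p^2)\,\bar G .
\end{equation}
For $p^2\neq0$ the operator $\bar G$ is surjective, so $\rho$ can be gauged
away. Both sides of \eqref{actiont} are gauge invariant and polynomial in
$p_\mu$, so it suffices to compare them at $\rho=0$.

There, by Appendix~\ref{app}, the kinetic operator on the left is quadratic in
$G$ and $\bar G$. It preserves the rank, so it equals
$\kappa_1p^2+\kappa_2G\bar G$. Invariance under parameters with
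$\bar G\Lambda=0$ gives $\kappa_1+(t+1)\kappa_2=0$. If $\bar G\varphi=0$, the
state $\Psi=(-1)^t\varphi\,z_0^t/t!$ obeys $\Q\Psi=c\,p^2\Psi$ and solves the
auxiliary equations. It has $\pair\Psi{\Q\Psi}=(\varphi,p^2\varphi)/t!$, so
$\kappa_1=t+1$. This proves \eqref{actiont}.

For $t=r-1$ the field $\rho$ is absent and $\Lambda$ is a scalar. Setting
$\varphi=h_{\mu_1\dots\mu_r}a^{\mu_1}\cdots a^{\mu_r}$, we obtain
\begin{subequations}
\begin{gather}
\pair\Psi{\Q\Psi}=\frac r2\int\diff^Dx\,
f^{\mu\nu\varrho_2\dots\varrho_r}f_{\mu\nu\varrho_2\dots\varrho_r},\qquad
\delta h_{\mu_1\dots\mu_r}=\de_{\mu_1}\cdots\de_{\mu_r}\Lambda,\\
f_{\mu\nu\varrho_2\dots\varrho_r}
=\de_\mu h_{\nu\varrho_2\dots\varrho_r}-\de_\nu h_{\mu\varrho_2\dots\varrho_r}.
\end{gather}
\end{subequations}
Therefore \emph{at $k=0$ the sector $(r,r-1)$ is the Maxwell-like fracton theory
of rank $r$, in any dimension and with no trace condition}. The other values of
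$t$ connect this theory to the massless triplet, which is $t=0$.

\subsection{Weyl-invariant theories of any rank}\label{weylrank}

Let $k=-1$. By \eqref{TQ}, $\T$ and $\T^\dagger$ commute with $\Q$ on the whole
Hilbert space, and \eqref{T} gives
\begin{equation}
[\T,\T^\dagger]=\J-\N+\tfrac{D-2}2 .
\end{equation}
We take $D=4$ and study \eqref{quotient} in the sector $(r,t)$ with
$t=r-1\geq1$. The null states are the elements of $\ker\T$ of the form
$\T^\dagger\psi$. On $\psi$, which lies in the sector $(r-2,r-1)$, the commutator
vanishes. Moreover $\T^\dagger$ is injective, since its term of highest degree in
$a^\mu$ is multiplication by $\frac12a^2$. The null states are therefore exactly
the states $\T^\dagger\psi$ with $\T\psi=0$.

We again compute the cohomology of $\Q_0$, now with $M^2=-2z_+\dz-$. The
conditions $M^2\Xi=m\,\Xi=\bar m\,\Xi=0$ leave only $\Xi\propto z_+^t$, so there
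is one scalar parameter $\Lambda$. At ghost number zero, we use
$\delta Y=M^2\Xi$ to make $Y$ independent of $z_+$. The equations $M^2\Phi=mY$
and $M^2X=\bar mY$ then give
\begin{equation}
\dz-Y=0,\qquad2\,\dz-\Phi=-\dz0Y,\qquad2\,\dz-X=\dz2Y .
\end{equation}
At $z_+=0$ the equation $Y=\bar m\Phi-mX$ now reads $Y=-\frac t2Y$, so $Y=0$.
Hence $\Phi$ and $X$ are independent of $z_-$ and obey $\dz2\Phi+\dz0X=0$, which
is solved by
\begin{equation}
\Psi=\dz0F-CB\,\dz2F,
\end{equation}
with $F$ of degree $t+1=r$ in $z_0,z_2,z_+$. The remaining parameters act by
$\delta F=z_+\Xi$. The cohomology is thus represented by the polynomials $F$
independent of $z_+$.

On $F$, the operators $\T$ and $\T^\dagger$ act as $\frac12\bar a^2-z_0\dz2$ and
$\frac12a^2+z_2\dz0$, and they commute with the elimination of the other
components (Appendix~\ref{app}). The solution of $\T F=0$ is
\begin{equation}
F=z_0^r\,\exp\Big(\frac{z_2\,\bar a^2}{2z_0}\Big)\,\varphi,
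\end{equation}
with $\varphi$ an arbitrary polynomial of degree $r$ in $a^\mu$. The same formula
with a polynomial $\omega$ of degree $r-2$ gives the states $\psi$. Null states
therefore shift $\varphi$ by $\frac12a^2\omega$, and the quotient contains one
traceless tensor $\hat h_{\mu_1\dots\mu_r}$.

By Appendix~\ref{app}, the action has two derivatives, and $\delta\varphi$ is of
degree $r$ in $G$ and $\bar G$, so that $\delta\varphi=\kappa\,G^r\Lambda$. The
constant $\kappa$ is not zero. Otherwise the whole variation \eqref{gauge},
which is determined by $\delta\varphi$, would vanish for every $\Lambda$, whereas
$H$ is invertible for $p^2\neq0$. The action is not zero either, because for
transverse traceless $\varphi$ the state $\Psi=r\,\varphi\,z_0^{r-1}$ obeys
$\Q\Psi=c\,p^2\Psi$.

The action is thus a non-zero invariant combination of $(\de\hat h)^2$ and
$(\de\cdot\hat h)^2$. The first term is not invariant by itself, so this
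combination is unique up to scale. It must be the action
\begin{equation}\label{EO}
\int\diff^4x\,\Big[(\de_\nu\hat h_{\mu_1\dots\mu_r})^2
-\frac{2r}{r+1}\,(\de^\nu\hat h_{\nu\mu_2\dots\mu_r})^2\Big]
\end{equation}
of \cite{EO}, which is known to be invariant when $\hat h$ varies by the
traceless part of $\de_{\mu_1}\cdots\de_{\mu_r}\Lambda$ (see \cite{BT}, and
Eqs.~(3.7) and (3.9) of \cite{Met2}). We conclude that \emph{at $k=-1$ and $D=4$
the sector $(r,r-1)$, reduced as in \eqref{quotient}, is the Weyl-invariant
fracton theory \eqref{EO} of rank $r$}.

\section{Gauge-fixing}\label{gaugefixing}

\subsection{Siegel gauge}

For every $k$ we have $[\Q,b]=H$. The operators $\T$ and $\T^\dagger$ contain
neither $b$ nor $c$. The space \eqref{quotient} therefore splits into $\ker b$
and $c\ker b$, and the Siegel gauge $b\,\Psi=0$ can be imposed together with the
trace condition. The gauge-fixed action is $\pair\Psi{c\,H\,\Psi}$, and the
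propagator is the finite sum
\begin{equation}\label{propagator}
\frac bH=b\,\sum_{j=0}^t\frac{(-M^2)^j}{(p^2)^{j+1}} .
\end{equation}
At rank two, $(p^2)^2=[\Q,(p^2-M^2)\,b]$. So the square of $p^2$ is BRST exact,
although by Section~\ref{spacetime} the first power generically is not.

Let us use \eqref{propagator} to test \eqref{result} for $\nu\neq0$. A current
with $\de_\mu\de_\nu j^{\mu\nu}=0$ couples through the invariant term
$j^{\mu\nu}(h_{\mu\nu}-2\de_\mu A_\nu)$. At ghost number zero, the gauge-fixed
quadratic form is
\begin{equation}
\tfrac12\,h^{\mu\nu}p^2h_{\mu\nu}+2\,A^\mu p^2W_\mu+(k-1)\,W^2
+k\,\chi\,p^2\chi-\rho\,p^2\rho .
\end{equation}
Its inverse has the entry $2/p^2$ between two $h_{\mu\nu}$, and
$(1-k)/(p^2)^2$ between two $A_\mu$. For $k\neq0$ we subtract the scalar $n$,
which has kinetic term $k\nu p^2$ and couples to $k\,j^\mu{}_\mu$. With the
normalization \eqref{result}, the exchange amplitude is
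\begin{equation}\label{exchange}
\frac1{8\alpha}\left[\frac{2\,|j_{\mu\nu}|^2}{p^2}
+4\,(1-k)\,\frac{|p^\mu j_{\mu\nu}|^2}{(p^2)^2}
-\frac k\nu\,\frac{|j^\mu{}_\mu|^2}{p^2}\right].
\end{equation}
For such a current, $j^*\Pi_1j=2\,|p^\mu j_{\mu\nu}|^2/p^2$ and
$j^*\Pi_0j=|j^\mu{}_\mu|^2/(D-1)$. Inverting \eqref{proj} then gives the same
three structures, with coefficients
\begin{equation}
\frac1{4\alpha},\qquad\frac{2\alpha-\beta}{2\alpha\,(2\alpha+\beta)},\qquad
-\frac{\beta}{4\alpha\,(2\alpha+(D-1)\beta)} .
\end{equation}
These agree with \eqref{exchange}. The double pole of the spacetime propagator
is a single insertion of the nilpotent mass.

\subsection{Path integral on the circle}

The constraints $L$ and $\bar L$ are linear in $p_\mu$. Integrating out the
momentum in \eqref{wlaction} therefore replaces all the terms containing it by
\begin{equation}
\frac1{4e}\,(\dot x^\mu+i\,u\,\bar a^\mu-i\,\bar u\,a^\mu)^2,
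\end{equation}
so the model has an ordinary configuration-space form. On the Euclidean circle we
fix $e=T$, $u=\bar u=0$ and constant $v,v'$, as for the bosonic spinning particle
\cite{BCW}. The remaining integral is Gaussian. With normal ordering, it is the
coherent-state representation of the supertrace over $\ker b$,
\begin{equation}\label{Z}
\operatorname{Str}\big(e^{-TH}q^{\J}y^{\N}\big)
=\frac{\mathrm{Vol}}{(4\pi T)^{D/2}}\,
\frac{(1-q)^2}{(1-q)^D\,(1-y)\,(1-qy)^2\,(1-q^2y)},
\end{equation}
where $q$ and $y$ are the holonomies of $v$ and $v'$. The numerator comes from
the ghosts $B$ and $C$, and the denominator from $a^\mu$, $z_0$, $z_\pm$ and
$z_2$. The last factor is absent for $k=0$. The mass term does not contribute,
because it is strictly triangular in the monomial basis.

Integration over the holonomies extracts the coefficient $d_{r,t}$ of $q^ry^t$ in
the last fraction. The one-loop effective action
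$\frac12\operatorname{Str}\log H$ of the gauge-fixed theory is
\begin{equation}
\Gamma=-\frac d2\,\mathrm{Vol}\int_0^\infty\frac{\diff T}{T\,(4\pi T)^{D/2}},
\end{equation}
where $d$ counts the degrees of freedom. Without trace condition, $d=d_{r,t}$.
Since $\T^\dagger$ is injective, $\T$ is surjective, and restricting to $\ker\T$
subtracts $d_{r-2,t}$. In the Weyl-invariant cases, dividing by the null states
subtracts a further $d_{r-2,t}-d_{r-4,t}$. We find
\begin{subequations}\label{dof}
\begin{align}
\text{Rank two, generic couplings}&\quad\rightarrow\quad d=\tfrac12D(D+1)-3,\\
\text{Rank two, traceless limit}&\quad\rightarrow\quad d=\tfrac12D(D+1)-4,\\
\text{Rank $r$, Maxwell-like}&\quad\rightarrow\quad d=\tbinom{D+r-1}{r}-r-1,\\
\text{Rank $r$, Weyl-invariant, $D=4$}&\quad\rightarrow\quad d=r\,(r+1).
\end{align}
\end{subequations}
The first two lines follow from $d_{2,1}=\frac12D(D+1)-2$ and $d_{0,1}=1$. The
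third is the sum $\sum_{j=0}^{r-1}(j+1)\binom{D-3+r-j}{r-j}$, which would be the
coefficient of $q^r$ in $(1-q)^{-D}$ if the term $j=r$ were included. In the
fourth, the subtractions turn the factor $(1-q)^{-2}$ of \eqref{Z} into
$(1+q)^2$. The numbers of monomials in $z_i$ of degree $r-1$ are
$r+(r-2)+\dots$ at level $r-1$, and $(r-1)+(r-3)+\dots$ at each of the levels $r$
and $r-2$. The total is $2(1+2+\dots+r)$.

The first line can be checked in spacetime, in the gauge $h=0$. By \eqref{proj},
each of the $\frac12D(D+1)-1$ traceless components contributes one factor $p^2$
to the determinant, and the ghost operator $\de^2$ removes two of them. In $D=4$
this gives seven, in agreement with the mode analyses of
\cite{ACHM,Casimir}.\footnote{The values six and five quoted in \cite{BBDM} for
the generic and traceless theories are each lower by one than ours.} The last
line agrees with the partition function of \cite{BT}.

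\section{Conclusion and outlook}\label{conclusions}

We have shown that a bosonic spinning particle with a nilpotent mass describes
all propagating covariant fracton theories of rank two, as well as two infinite
families of higher rank. Its classical gauge symmetry is exact for every
coupling, its trace condition is compatible with the Siegel gauge, and its path
integral is Gaussian. We have also shown that a correction to the Hamiltonian
$p^2$ is unavoidable for generic couplings. The instabilities of these theories
\cite{ACHM} are reproduced rather than cured: the growing modes correspond to
the Jordan blocks of $H$.

Three problems remain. The point $\alpha=0$ has no propagating modes and
presumably calls for a topological worldline model. For $r>2$, the traces of the
field strength give further invariant actions, and we have identified only the
two families of Sections~\ref{maxwell} and~\ref{weylrank}. Finally, we have
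worked in flat space. Since \eqref{Q} has the same form as the charge coupled to
background fields in \cite{Bonezzi}, it is a natural starting point for
interactions and for partially massless fields in de Sitter space.

\appendix

\section{Elimination of algebraic fields}\label{app}

This appendix adapts the reduction of \cite{BGST} to the charge \eqref{Q}. Assign
a weight $w$ to the variables by
\begin{equation}
w(z_\pm)=\pm1,\qquad w(B)=1,\qquad w(C)=-1,\qquad w(c)=-2,
\end{equation}
with weight zero for $a^\mu$, $z_0$ and $z_2$. A term of $\Q$ with $j$ spacetime
derivatives lowers $w$ by $j$, and the pairing couples only weights that add up
to $-2$. Hence the term of the action that couples components of weights $w$ and
$w'$ has $w+w'+2$ derivatives. Likewise, a parameter of weight $w$ enters the
variation of a field of weight $w'$ with $w-w'$ derivatives.

Let $V_g$ be the finite-dimensional space of polynomials in $z_i$ and the ghosts,
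with $\N=t$ and ghost number $g$. Choose decompositions, homogeneous in weight
and level,
\begin{equation}
V_{-1}=E_{-1}\oplus U_{-1},\qquad V_0=\Q_0U_{-1}\oplus E_0\oplus U_0,
\end{equation}
such that $E_{-1}$ and $\Q_0U_{-1}\oplus E_0$ are the kernels of $\Q_0$. We
tensor them with functions of $x^\mu$ and polynomials in $a^\mu$, and proceed in
two steps.

First, consider $\Q$ restricted to $U_{-1}$ and projected on $\Q_0U_{-1}$. It has
the form $\Q_0(1+R)$, where $R$ lowers the weight and is therefore nilpotent. Its
inverse is a finite series, hence a differential operator. The components in
$\Q_0U_{-1}$ are thus Stueckelberg fields. Setting them to zero fixes the
parameters in $U_{-1}$ uniquely in terms of those in $E_{-1}$.

Second, the symmetric form $\pair\cdot{\Q_0\,\cdot}$ on $V_0$ has kernel
$\ker\Q_0$, so it is non-degenerate on $U_0$. By the same weight argument, the
full kinetic operator on $U_0$ has a differential inverse. The components in
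$U_0$ are thus auxiliary, and are uniquely fixed by their own equations,
$\Q\Psi\perp U_0$.

What remains is a local theory of fields in $E_0$ with parameters in $E_{-1}$.
Its operators are polynomials in $G$ and $\bar G$, and the derivative counting
above still holds, because both steps are homogeneous. In
Sections~\ref{maxwell} and~\ref{weylrank}, $\varphi$ has weight $0$ and
$\Lambda$ has weight $t+1$. Also, the only element of $V_0$ of level zero is
$z_0^t$, which lies in $E_0$. Any $\Psi$ with $\Q\Psi\propto c\,z_0^t$ therefore
solves the auxiliary equations.

For $k=-1$, the parts of $\T$ and $\T^\dagger$ that do not involve the vector
oscillator generate an $sl(2)$ algebra, which commutes with $\Q_0$ and preserves
$w$. The spaces $E_{-1}$ and $E_0$ of Section~\ref{weylrank} are invariant under
it. By complete reducibility, $U_{-1}$ and $U_0$ can be chosen invariant too. The
conditions imposed in the two steps are then preserved by $\T$ and $\T^\dagger$.
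Since their solutions are unique, both steps commute with these operators, so
they restrict to $\ker\T$ and descend to \eqref{quotient}. The components in
$U_0$ remain auxiliary there, because the kernel of $\pair\cdot{\Q_0\,\cdot}$ on
$U_0\cap\ker\T$ is $\ker\T\cap\T^\dagger U_0$, which consists of null states.

\begin{thebibliography}{99}

\bibitem{BM} A.~Blasi and N.~Maggiore, ``The theory of symmetric tensor field:
from fractons to gravitons and back,'' arXiv:2207.05956.

\bibitem{Maxwell} E.~Bertolini and N.~Maggiore, ``Maxwell theory of fractons,''
arXiv:2209.01485.

\bibitem{Casimir} N.~Maggiore, ``From photons to fractons: Casimir effect in
higher-rank electrodynamics and its fractonic branch,'' arXiv:2611.03269.

\bibitem{FR} F.~Fecit and D.~Rovere, ``Worldline formulations of covariant
fracton theories,'' Eur.\ Phys.\ J.\ C (2026), arXiv:2508.14591.

\bibitem{Bengtsson} A.~K.~H.~Bengtsson, ``A unified action for higher spin gauge
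bosons from covariant string theory,'' Phys.\ Lett.\ B \textbf{182} (1986) 321.

\bibitem{BCW} F.~Bastianelli, O.~Corradini and A.~Waldron, ``Detours and paths:
BRST complexes and worldline formalism,'' JHEP \textbf{05} (2009) 017,
arXiv:0902.0530.

\bibitem{Bonezzi} R.~Bonezzi, ``Yang-Mills theory from the worldline,''
arXiv:2406.19045.

\bibitem{Met1} R.~R.~Metsaev, ``Ordinary-derivative formulation of conformal
totally symmetric arbitrary spin bosonic fields,'' arXiv:0709.4392.

\bibitem{Met2} R.~R.~Metsaev, ``Long, partial-short, and special conformal
fields,'' arXiv:1604.02091.

\bibitem{ACHM} E.~Afxonidis, A.~Caddeo, C.~Hoyos and D.~Musso, ``On the
stability of fracton gravity,'' arXiv:2406.19268.

\bibitem{BGG} A.~\v{C}ap, J.~Slov\'ak and V.~Sou\v{c}ek,
``Bernstein-Gelfand-Gelfand sequences,'' Ann.\ of Math.\ \textbf{154} (2001) 97.

\bibitem{BGST} G.~Barnich, M.~Grigoriev, A.~Semikhatov and I.~Tipunin, ``Parent
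field theory and unfolding in BRST first-quantized terms,''
arXiv:hep-th/0406192.

\bibitem{EO} J.~Erdmenger and H.~Osborn, ``Conformally covariant differential
operators: symmetric tensor fields,'' arXiv:gr-qc/9708040.

\bibitem{BT} M.~Beccaria and A.~A.~Tseytlin, ``On higher spin partition
functions,'' arXiv:1503.08143.

\bibitem{BBDM} E.~Bertolini, A.~Blasi, A.~Damonte and N.~Maggiore, ``Gauging
fractons and linearized gravity,'' Symmetry \textbf{15} (2023) 945,
arXiv:2304.10789.

\end{thebibliography}

\end{document}
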